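\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\conto}{\mathrm{Cont}_0}
\newcommand{\uG}{\widetilde{\mathcal{G}}}
\newcommand{\uL}{\widetilde{\mathcal{L}}}
\newcommand{\tid}{\widetilde{\id}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\tR}{\widetilde{R}}
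\newcommand{\tDelta}{\widetilde{\Delta}}
\newcommand{\tLambda}{\widetilde{\Lambda}}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}

\title[Spectral selectors from a cut-off lemma]{Spectral selectors on strongly orderable contact manifolds from a cut-off lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Arlove's theorems on the spectral selectors of a closed strongly orderable contact manifold. The algebraic properties follow from the fact that the order on Legendrian graphs is invariant under multiplication on the right as well as on the left. In particular, the triangle inequality and Poincar\'e duality hold exactly, for all elements and all contact forms. Spectrality, continuity and non-degeneracy follow from a single cut-off lemma. The same lemma yields the contact big fiber theorem, without quasi-states or quasi-measures.
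\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\xi)$ be a closed connected cooriented contact manifold, $\alpha$ a contact form supporting $\xi$, and $(R^t)_{t\in\R}$ its Reeb flow. The conformal factor $g_\varphi$ of a contactomorphism $\varphi$ is defined by $\varphi^*\alpha=e^{g_\varphi}\alpha$. Following Sandon \cite{San}, a point $x$ is a translated point of $\varphi$, with translation $t$, if $\varphi(x)=R^t(x)$ and $g_\varphi(x)=0$. A spectral selector is a continuous choice of such a translation for each element of the universal cover $\Pi:\uG\to\conto(M,\xi)$ of the identity component of the contactomorphism group.

For strongly orderable manifolds, Arlove \cite{Ar1} obtained two spectral selectors $C^\alpha_\pm$ from the Legendrian selectors of Allais and Arlove \cite{AA}. In \cite{Ar2} he established their algebraic properties and deduced a contact big fiber theorem. The purpose of this paper is to prove these results, the first in a stronger form, directly from the definitions.

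\subsection{Strong orderability and spectral selectors}

Equip $G(M):=M\times M\times\R$, with coordinates $(x_1,x_2,\theta)$, with the contact form $\beta:=\pr_2^*\alpha-e^\theta\pr_1^*\alpha$. Each $\varphi\in\conto(M,\xi)$ induces the contactomorphism
\[
G(\varphi)(x_1,x_2,\theta):=(x_1,\varphi(x_2),\theta+g_\varphi(x_2)).
\]
It sends the Legendrian $\Delta:=\{(x,x,0)\mid x\in M\}$ to the graph
\[
\gr(\varphi):=\{(x,\varphi(x),g_\varphi(x))\mid x\in M\}.
\]
One calls $(M,\xi)$ \emph{strongly orderable} if no positive loop of Legendrians based at $\Delta$ is contractible. Hypertight manifolds are examples \cite{CCR}. (The same term has another meaning in \cite{Nak}.)

Let $\uL$ be the universal cover of the Legendrian isotopy class of $\Delta$, with base point $\tDelta$. Non-negative isotopies define relations on $\uL$ and on $\uG$, both denoted by $\preceq$ and recalled in Section \ref{se:prelim}. If $\gamma$ supports $\ker\beta$ and has a complete Reeb flow $(R_\gamma^t)$, put $\tR_\gamma^t:=[(R_\gamma^{ts})_{s\in[0,1]}]$ and
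\[
\ell_+^\gamma(\tLambda,\tDelta):=\inf\{t\mid \tLambda\preceq\tR_\gamma^t\cdot\tDelta\},\qquad
\ell_-^\gamma(\tLambda,\tDelta):=\sup\{t\mid \tR_\gamma^t\cdot\tDelta\preceq\tLambda\}.
\]
For $\tphi=[(\varphi_s)]\in\uG$, the selectors of \cite{Ar1,Ar2} are
\[
C_\pm^\alpha(\tphi):=\ell_\pm^\beta(\Gamma(\tphi),\tDelta),\qquad\text{where }\ \Gamma(\tphi):=[(\gr(\varphi_s))]\in\uL .
\]
We write $\varphi:=\Pi(\tphi)$ and $\tR^t:=[(R^{ts})_{s\in[0,1]}]\in\uG$. The set of translations of the translated points of $\varphi$ is denoted by $\spec^\alpha(\tphi)$.

\begin{thm}\label{thm:1}
Let $(M,\xi)$ be closed and strongly orderable, and let $\alpha$ support $\xi$. Then $C_-^\alpha\leq C_+^\alpha$ are real-valued and continuous on $\uG$, and for all $\tphi,\tpsi\in\uG$:
\begin{enumerate}[1.]
\item $C_\pm^\alpha(\tphi)\in\spec^\alpha(\tphi)$;
\item $C_\pm^\alpha(\tid)=0$, and $C_\pm^\alpha(\tR^t\tphi)=t+C_\pm^\alpha(\tphi)$ for all $t\in\R$;
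\item if $\tphi\preceq\tpsi$, then $C_\pm^\alpha(\tphi)\leq C_\pm^\alpha(\tpsi)$;
\item with $\gamma:=G(\varphi)^*\beta$,
\[
C_+^\alpha(\tphi\tpsi)\leq C_+^\alpha(\tphi)+\ell_+^{\gamma}(\Gamma(\tpsi),\tDelta),\qquad
C_-^\alpha(\tphi\tpsi)\geq C_-^\alpha(\tphi)+\ell_-^{\gamma}(\Gamma(\tpsi),\tDelta);
\]
\item if $C_+^\alpha(\tphi)=C_-^\alpha(\tphi)=0$, then $\varphi=\id$;
\item $C_+^\alpha(\tphi\tpsi)\leq C_+^\alpha(\tphi)+C_+^\alpha(\tpsi)$ and $C_-^\alpha(\tphi\tpsi)\geq C_-^\alpha(\tphi)+C_-^\alpha(\tpsi)$;
\item $C_\pm^\alpha(\tphi\tpsi\tphi^{-1})$ and $C_\pm^\alpha(\tpsi)$ have the same sign (negative, zero or positive), and they are equal if $\varphi^*\alpha=\alpha$;
\item $C_+^\alpha(\tphi)=-C_-^\alpha(\tphi^{-1})$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{Ar2}, with the same numbering. There, properties 6 and 8 and the equality in 7 are stated only for classes $\tphi$ of isotopies preserving $\alpha$. Once that restriction is removed, the next result, which is \cite[Theorem 1.2]{Ar2}, follows in a few lines. For $T>0$ put $\lceil x\rceil_T:=T\lceil x/T\rceil$ and $\lfloor x\rfloor_T:=T\lfloor x/T\rfloor$.

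\begin{thm}\label{thm:2}
Assume in addition that $R^T=\id$ for some $T>0$. Then for all $\tphi,\tpsi\in\uG$:
\begin{enumerate}[1.]
\item $C_+^\alpha(\tphi\tpsi)\leq C_+^\alpha(\tphi)+\lceil C_+^\alpha(\tpsi)\rceil_T$ and $C_-^\alpha(\tphi\tpsi)\geq C_-^\alpha(\tphi)+\lfloor C_-^\alpha(\tpsi)\rfloor_T$;
\item $\lceil C_\pm^\alpha(\tpsi\tphi\tpsi^{-1})\rceil_T=\lceil C_\pm^\alpha(\tphi)\rceil_T$ and $\lfloor C_\pm^\alpha(\tpsi\tphi\tpsi^{-1})\rfloor_T=\lfloor C_\pm^\alpha(\tphi)\rfloor_T$;
\item $\lceil C_+^\alpha(\tphi)\rceil_T=-\lfloor C_-^\alpha(\tphi^{-1})\rfloor_T$.
\end{enumerate}
\end{thm}

\subsection{Contact big fiber theorem}

Let $X_h$ denote the contact vector field with $\alpha(X_h)=h$, so that $X_1$ is the Reeb field, and let $\{h,k\}_\alpha:=\ud k(X_h)-\ud h(X_1)\,k$. A smooth map $f=(f_1,\dots,f_N):M\to\R^N$ is \emph{$\alpha$-contact involutive} if $\{f_i,f_j\}_\alpha=\{f_i,1\}_\alpha=0$ for all $i,j$. We say that $\psi$ \emph{displaces} a set $S$ if $\psi(S)\cap S=\emptyset$. The following is \cite[Theorem 1.4]{Ar2}.

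\begin{thm}\label{thm:bft}
On a closed strongly orderable contact manifold, every $\alpha$-contact involutive map has a fiber that no element of $\conto(M,\xi)$ displaces.
\end{thm}

We do not revisit the other applications in \cite{Ar2}. Among them is a big fiber theorem for lens spaces, which relies on different selectors.

\subsection{Relation to earlier work}

In \cite{Ar2}, spectrality, continuity and non-degeneracy are imported from the Legendrian theory of \cite[Theorem 1.1]{AA}. Conjugation invariance uses that the spectrum is nowhere dense. Each part of Theorem \ref{thm:2} is proved by a case distinction and an approximation argument, and Theorem \ref{thm:bft} by constructing a quasi-state and then a quasi-measure. None of these ingredients is used here. We need only the elementary calculus of contact Hamiltonians and two observations.

The first is that $\conto(M,\xi)$ also acts on the first factor of $G(M)$, whereas \cite{Ar2} uses only the second. The order on graphs is therefore bi-invariant (Lemma \ref{lem:order}). The second is that the position of a graph relative to $\tDelta$ does not change during an isotopy whose moving part stays away from $\Delta$ (Lemma \ref{lem:cutoff}).

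Several of the underlying ideas are known. Ordering contactomorphisms by their graphs goes back to Liu \cite{Liu}; see also \cite{CCR}. The formal passage from a bi-invariant order to selectors is the one carried out for the Eliashberg--Polterovich order \cite{EP} in \cite{FPR,AA,Nak}, where it is not shown to give spectral values. Cutting off the Reeb flow between two disjoint Legendrians is the mechanism behind spectrality in \cite{AA}, and Lemma \ref{lem:cutoff} is a localized version of it for arbitrary isotopies. Lemma \ref{lem:displace} is an order-theoretic form of the energy-capacity argument \cite{Vit,San}. Spreading positivity by conjugation, as in our proof of property 5, is a device of \cite{EP}. The partition of unity in the proof of Theorem \ref{thm:bft} is due to Entov and Polterovich \cite{EnP}; other contact versions of their theorem appear in \cite{BZ,SUV,DUZ}. Finally, Cant \cite{Cant} proved an exact triangle inequality for Floer-theoretic selectors of certain fillable manifolds.

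\subsection*{Organization of the paper}
Section \ref{se:prelim} fixes conventions. Section \ref{se:order} contains the three lemmas on the order on graphs. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{se:proofs}, and Theorem \ref{thm:bft} in Section \ref{se:bft}.

\section{Preliminaries}\label{se:prelim}

The group $\uG$ consists of the smooth contact isotopies $(\varphi_s)_{s\in[0,1]}$ starting at $\id$, up to homotopy with fixed endpoints, with timewise composition. As $U$ ranges over the $C^1$-neighborhoods of $\id$, the sets $\{[(\varphi_s)]\,\tpsi\mid \varphi_s\in U\text{ for all }s\}$ form a neighborhood basis of $\tpsi$.

The Hamiltonian $h_s$ of $(\varphi_s)$ is given by $h_s\circ\varphi_s=\alpha(\partial_s\varphi_s)$. It determines the generating vector field through $\alpha(X_h)=h$ and $\ud\alpha(X_h,\cdot)=\ud h(X_1)\alpha-\ud h$. For autonomous $h$ we write $\varphi_h^t$ for the flow and $\tphi_h^t$ for the class of $(\varphi_h^{ts})_{s\in[0,1]}$. We say that $(\varphi_s)$, or its class, is \emph{supported in} a closed set $S$ if every $h_s$ vanishes outside $S$. In that case every $\varphi_s$ is the identity outside $S$.

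By the chain rule, $g_{\varphi\psi}=g_\varphi\circ\psi+g_\psi$, and if $(\varphi_s)$ and $(\psi_s)$ have Hamiltonians $h_s$ and $k_s$, then
\begin{equation}\label{eq:product}
(\varphi_s\psi_s)\ \text{ has Hamiltonian }\ h_s+(e^{g_{\varphi_s}}k_s)\circ\varphi_s^{-1}.
\end{equation}
Conjugating $\psi_s$ by $\varphi_{u+(1-u)s}$, for $u\in[0,1]$, gives a homotopy which shows that
\begin{equation}\label{eq:conj}
\tphi\tpsi\tphi^{-1}=[(\varphi\psi_s\varphi^{-1})],\ \text{ with Hamiltonian }\ (e^{g_\varphi}k_s)\circ\varphi^{-1}.
\end{equation}
In particular $\ker\Pi$ is central.

An isotopy is \emph{non-negative} if its Hamiltonian is, and $\tphi\preceq\tpsi$ means that $\tphi^{-1}\tpsi$ is the class of a non-negative isotopy. Formula \eqref{eq:product}, applied to $\psi_s=\varphi_s(\varphi_s^{-1}\psi_s)$, shows that
\begin{equation}\label{eq:compare}
h_s\leq k_s\ \text{ for all }s\quad\Longrightarrow\quad[(\varphi_s)]\preceq[(\psi_s)].
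\end{equation}

Formulas \eqref{eq:product} and \eqref{eq:conj} also hold on $(G(M),\beta)$, where isotopies need not have compact support. Classes of contact isotopies of $G(M)$ act on $\uL$ by $[(\Phi_s)]\cdot[(\Lambda_s)]=[(\Phi_s(\Lambda_s))]$. Equivalently, if $\tLambda$ lies over $\Lambda$, then $[(\Phi_s)]\cdot\tLambda$ is the endpoint of the lift of the path $(\Phi_s(\Lambda))$ that starts at $\tLambda$. We write $\tLambda\preceq\tLambda'$ if $\tLambda'=[(\Phi_s)]\cdot\tLambda$ for some non-negative $(\Phi_s)$. This relation is reflexive, transitive by \eqref{eq:product}, and invariant under the action by \eqref{eq:conj}.

Strong orderability can also be defined as the antisymmetry of $\preceq$ on $\uL$ (see \cite{CN}). We do not need the equivalence, because Lemma \ref{lem:order} is proved under either definition.

\section{The order on graphs}\label{se:order}

From now on $(M,\xi)$ is strongly orderable. Define a reflexive and transitive relation on $\uG$ by
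\[
\tphi\sle\tpsi\quad\Longleftrightarrow\quad\Gamma(\tphi)\preceq\Gamma(\tpsi).
\]
If $(\varphi_s)$ has Hamiltonian $h_s$, the formula for $\beta$ shows that $(G(\varphi_s))$ has Hamiltonian $h_s\circ\pr_2$. In particular $R_\beta^t=G(R^t)$ and $\tR_\beta^t\cdot\tDelta=\Gamma(\tR^t)$.

\begin{lem}\label{lem:order}\
\begin{enumerate}[(i)]
\item The relation $\sle$ is invariant under left and right multiplication.
\item If $\tphi\preceq\tpsi$, then $\tphi\sle\tpsi$.
\item $\tR^t\sle\tR^{t'}$ if and only if $t\leq t'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $a,b\in\conto(M,\xi)$ define a diffeomorphism of $G(M)$ by
\[
F_{a,b}(x_1,x_2,\theta):=\big(a(x_1),\,b(x_2),\,\theta+g_b(x_2)-g_a(x_1)\big).
\]
Then $F_{a,b}^*\beta=e^{g_b\circ\pr_2}\beta$, so $F_{a,b}$ is a contactomorphism. Since
\[
g_{b\varphi a^{-1}}(a(x))=g_\varphi(x)+g_b(\varphi(x))-g_a(x),
\]
it sends $\gr(\varphi)$ to $\gr(b\varphi a^{-1})$. Hence for $\widetilde a=[(a_s)]$ and $\widetilde b=[(b_s)]$ we have
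\[
[(F_{a_s,b_s})]\cdot\Gamma(\tphi)=\Gamma(\widetilde b\,\tphi\,\widetilde a^{-1})\qquad\text{for all }\tphi\in\uG,
\]
and the action preserves $\preceq$.

(ii) If $(\chi_s)$ is non-negative, so is $(G(\chi_s))$. Thus $\tid\sle\tphi^{-1}\tpsi$, and (i) applies.

(iii) By (i) and (ii), we only have to exclude $\tR^t\sle\tid$ with $t>0$. In that case $[(\Phi_s)]\cdot\tR_\beta^t\cdot\tDelta=\tDelta$ for a non-negative $(\Phi_s)$, which we reparametrize to be constant near $s=0$ and $s=1$. Then $s\mapsto R_\beta^{t(s-1)}\Phi_sR_\beta^t(\Delta)$ is a smooth positive loop based at $\Delta$. It lifts to a loop in $\uL$, so it is contractible, a contradiction. (With the definition by antisymmetry, $\tid\sle\tR^u\sle\tR^t\sle\tid$ would force $R^u=\id$ for all $u\in[0,t]$, which is absurd.)
\end{proof}

By (i), inequalities for $\sle$ can be multiplied, and inversion reverses them. By (ii) and \eqref{eq:compare}, every $\tphi$ satisfies
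\begin{equation}\label{eq:bounded}
\tR^{-m}\sle\tphi\sle\tR^m\qquad\text{for all large }m.
\end{equation}

A \emph{discriminant point} of $\varphi$ is a fixed point $x$ with $g_\varphi(x)=0$, that is, a point with $(x,x,0)\in\gr(\varphi)$.

\begin{lem}[Cut-off]\label{lem:cutoff}
Let $\tchi\in\uG$ and $\tphi=[(\varphi_s)]$, with $(\varphi_s)$ supported in a closed set $S\subset M$. Suppose that no $\varphi_s\chi$, $s\in[0,1]$, has a discriminant point in $S$. Then
\[
\tchi\sle\tid\iff\tphi\tchi\sle\tid,\qquad\text{and}\qquad\tid\sle\tchi\iff\tid\sle\tphi\tchi .
\]
\end{lem}

\begin{proof}
Let $h_s$ be the Hamiltonian of $(\varphi_s)$. Let $Z$ be the union over $s\in[0,1]$ of the Legendrians $\gr(\varphi_s\chi)=G(\varphi_s)(\gr(\chi))$. By hypothesis, the compact set $A:=Z\cap\pr_2^{-1}(S)$ is disjoint from $\Delta$. Choose a compactly supported smooth function $\rho$ on $G(M)$ equal to $1$ near $A$ and to $0$ near $\Delta$. Let $(\Phi_s)$ be generated by $K_s:=\rho\cdot(h_s\circ\pr_2)$, and let $\tPhi$ be its class.

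Since $K_s$ vanishes near $\Delta$, we have $\tPhi\cdot\tDelta=\tDelta$. The functions $K_s$ and $h_s\circ\pr_2$ agree near $A$, and both vanish on the open set $\pr_2^{-1}(M\setminus S)$. So they agree near $Z$. By uniqueness of integral curves, $\Phi_s=G(\varphi_s)$ on $\gr(\chi)$ for all $s$, and therefore $\tPhi\cdot\Gamma(\tchi)=\Gamma(\tphi\tchi)$. Both equivalences now follow from the invariance of $\preceq$ under $\tPhi^{\pm1}$.
\end{proof}

\begin{lem}[Displacement]\label{lem:displace}
If $\tid\sle\tpsi$ and $\psi$ displaces a closed set $S$, then $\tphi\sle\tpsi$ for every $\tphi$ supported in $S$.
\end{lem}

\begin{proof}
Write $\tphi=[(\varphi_s)]$ with $(\varphi_s)$ supported in $S$. For $x\in S$ we have $\psi^{-1}(x)\notin S$, so $\varphi_s\psi^{-1}(x)=\psi^{-1}(x)\neq x$. Lemma \ref{lem:cutoff}, applied to $\tchi=\tpsi^{-1}\sle\tid$, gives $\tphi\tpsi^{-1}\sle\tid$.
\end{proof}

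\section{Proofs of Theorem \ref{thm:1} and Theorem \ref{thm:2}}\label{se:proofs}

We drop the superscript $\alpha$. Since $\tR_\beta^t\cdot\tDelta=\Gamma(\tR^t)$, the definition of the selectors reads
\[
C_+(\tphi)=\inf\{t\mid\tphi\sle\tR^t\},\qquad C_-(\tphi)=\sup\{t\mid\tR^t\sle\tphi\}.
\]
Both sets are non-empty by \eqref{eq:bounded}. By Lemma \ref{lem:order}(iii) they are half-lines, and no element of the second exceeds an element of the first. Hence $C_\pm$ are finite and $C_-\leq C_+$. By transitivity, $C_\pm$ are non-decreasing for $\sle$.

\subsection{Proof of Theorem \ref{thm:1}}
The first three steps use only Lemma \ref{lem:order}. The last three use the cut-off lemma.

\medskip\noindent\textbf{Properties 2, 3, 6 and 8.}
Property 2 follows from parts (i) and (iii) of Lemma \ref{lem:order}, and property 3 from part (ii). The inequality $\tphi\sle\tR^t$ is equivalent to $\tR^{-t}\sle\tphi^{-1}$, which gives 8. If $\tphi\sle\tR^t$ and $\tpsi\sle\tR^{t'}$, then $\tphi\tpsi\sle\tR^{t+t'}$. This gives 6 for $C_+$, and the reversed inequalities give it for $C_-$.

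\medskip\noindent\textbf{Property 4.}
The Reeb flow of $\gamma=G(\varphi)^*\beta$ is
\[
R_\gamma^t=G(\varphi)^{-1}R_\beta^t\,G(\varphi)=G(\varphi^{-1}R^t\varphi).
\]
By \eqref{eq:conj}, $\tR_\gamma^t\cdot\tDelta=\Gamma(\tphi^{-1}\tR^t\tphi)$. Bi-invariance then gives $\ell_\pm^\gamma(\Gamma(\tpsi),\tDelta)=C_\pm(\tphi\tpsi\tphi^{-1})$. So 4 is property 6 for the product $\tphi\tpsi=(\tphi\tpsi\tphi^{-1})\,\tphi$.

\medskip\noindent\textbf{Property 7.}
Let $a,b>0$ be the minimum and the maximum of $e^{g_\varphi}$. By \eqref{eq:conj} and \eqref{eq:compare}, $\tpsi\sle\tR^t$ implies $\tphi\tpsi\tphi^{-1}\sle\tphi\tR^t\tphi^{-1}\sle\tR^{\max(at,bt)}$. Hence
\[
C_+(\tphi\tpsi\tphi^{-1})\leq\max\big(aC_+(\tpsi),\,bC_+(\tpsi)\big).
\]
Thus every conjugation preserves the conditions $C_+<0$ and $C_+\leq0$. Its inverse is also a conjugation, so it preserves the sign of $C_+$. If $\varphi^*\alpha=\alpha$, then $a=b=1$, and the inequalities for $\tphi$ and $\tphi^{-1}$ give equality. The statements for $C_-$ follow by 8.

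\medskip\noindent\textbf{Property 1.}
Let $c\notin\spec^\alpha(\tphi)$. The spectrum is closed because $M$ is compact, so it misses some interval $[c-\eps,c+\eps]$ with $\eps>0$. For $u$ in this interval, $R^{-u}\varphi$ has no discriminant point. Apply Lemma \ref{lem:cutoff} with $S=M$, the isotopy $(R^{2\eps s})$ and $\tchi=\tR^{-c-\eps}\tphi$. We get
\[
\tphi\sle\tR^{c+\eps}\iff\tphi\sle\tR^{c-\eps},\qquad\text{and}\qquad\tR^{c+\eps}\sle\tphi\iff\tR^{c-\eps}\sle\tphi .
\]
The first equivalence excludes $c=C_+(\tphi)$, and the second excludes $c=C_-(\tphi)$.

\medskip\noindent\textbf{Continuity.}
The Reeb field vanishes nowhere and $M$ is compact, so $R^{\pm\eps}$ have no fixed points for all small $\eps>0$. Fix such an $\eps$. The contactomorphisms $\varphi$ for which neither $\varphi R^{\eps}$ nor $\varphi R^{-\eps}$ has a fixed point form a $C^0$-open, hence $C^1$-open, neighborhood $U$ of $\id$. Let $\tphi$ be the class of an isotopy in $U$. Lemma \ref{lem:cutoff}, with $S=M$ and $\tchi=\tR^{\pm\eps}$, gives $\tR^{-\eps}\sle\tphi\sle\tR^{\eps}$. Multiplying on the right by any $\tpsi$ and using 2, we obtain $|C_\pm(\tphi\tpsi)-C_\pm(\tpsi)|\leq\eps$.

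\medskip\noindent\textbf{Property 5.}
Suppose that $C_\pm(\tphi)=0$ and $\varphi\neq\id$. Then $\varphi$ displaces a small closed ball $S$, and so does $R^\eps\varphi$ for all small $\eps>0$. Fix a non-zero function $h\geq0$ supported in $S$. Since $C_-(\tphi)=0$, we have $\tid\sle\tR^\eps\tphi$, and Lemma \ref{lem:displace} gives $C_+(\tphi_h^t)\leq C_+(\tR^\eps\tphi)=\eps$. Therefore $C_+(\tphi_h^t)\leq0$ for all $t$.

Contact vector fields span every tangent space and $M$ is connected, so $\conto(M,\xi)$ acts transitively. Finitely many images of the open set $\{h>0\}$ therefore cover $M$. By \eqref{eq:conj}, the corresponding conjugates of the flow of $h$ are the flows of functions $h_1,\dots,h_k$ with $\sum_i h_i>0$. By 7, $C_+(\tphi_{h_i}^t)\leq0$ for all $i$ and $t$. By \eqref{eq:product}, the Hamiltonian of $t\mapsto\varphi_{h_1}^t\cdots\varphi_{h_k}^t$ equals $\sum_i h_i$ at $t=0$. It is thus at least some $\delta>0$ on some time interval $[0,\tau]$ with $\tau>0$. Now \eqref{eq:compare} and properties 2, 3 and 6 give the contradiction
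\[
0<\delta\tau\leq C_+(\tphi_{h_1}^\tau\cdots\tphi_{h_k}^\tau)\leq\sum_{i=1}^kC_+(\tphi_{h_i}^\tau)\leq0 .
\]
This completes the proof of Theorem \ref{thm:1}.\qed

\begin{rem}
Connectedness of $M$, a standing convention in \cite{AA}, was used only for property 5. For disconnected $M$, the relation on $\uL$ is the product of the relations for the components. If it is antisymmetric, then so is each factor. Moreover $C_+$ is the maximum, and $C_-$ the minimum, of the selectors of the components. So property 5 holds in that case too.
\end{rem}

\subsection{Proof of Theorem \ref{thm:2}}
Parts 1 and 3 follow from properties 6 and 8 of Theorem \ref{thm:1}, because $\lfloor x\rfloor_T\leq x\leq\lceil x\rceil_T=-\lfloor-x\rfloor_T$. For part 2, let $k\in\Z$. The element $\tR^{-kT}$ lies in $\ker\Pi$, so it is central. By properties 2 and 7, the numbers
\[
C_\pm(\tpsi\tphi\tpsi^{-1})-kT=C_\pm\big(\tpsi(\tR^{-kT}\tphi)\tpsi^{-1}\big)\quad\text{and}\quad C_\pm(\tphi)-kT=C_\pm(\tR^{-kT}\tphi)
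\]
have the same sign. This holds for every $k$, so $C_\pm(\tpsi\tphi\tpsi^{-1})$ and $C_\pm(\tphi)$ have the same roundings to $T\Z$, both upwards and downwards.\qed

\section{Proof of the contact big fiber theorem}\label{se:bft}

\begin{proof}[Proof of Theorem \ref{thm:bft}]
Let $f:M\to\R^N$ be $\alpha$-contact involutive, so that $\ud f(X_1)=0$ and $\ud f(X_{f_j})=0$ for all $j$. Suppose that every fiber is displaceable. By compactness, a map that displaces $f^{-1}(y)$ also displaces the preimage of a small closed ball centered at $y$. Hence there are closed balls $B_1,\dots,B_k$, whose interiors cover $f(M)$, and elements $\tpsi_i\in\uG$ such that $\psi_i$ displaces $S_i:=f^{-1}(B_i)$. Each $S_i$ is Reeb invariant, so $R^m\psi_i$ also displaces it. Replacing $\tpsi_i$ by $\tR^m\tpsi_i$ with $m$ large, we may assume by \eqref{eq:bounded} that $\tid\sle\tpsi_i$.

Choose smooth functions $\rho_i$ supported in $B_i$ with $\sum_i\rho_i=1$ on $f(M)$, and put $h_i:=\rho_i\circ f$. The flow of $h_i$ preserves $\alpha$, because $\ud h_i(X_1)=0$. It also preserves $f$, because
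\[
\ud f_j(X_{h_i})=\ud\alpha(X_{h_i},X_{f_j})=-\ud h_i(X_{f_j})=-\ud\rho_i\big(\ud f(X_{f_j})\big)=0 .
\]
By \eqref{eq:product}, the isotopy $t\mapsto\varphi_{h_1}^t\cdots\varphi_{h_k}^t$ therefore has Hamiltonian $\sum_i h_i=1$, so it is the Reeb flow. Since $\tphi_{h_i}^t$ is supported in $S_i$, Lemma \ref{lem:displace} gives
\[
\tR^t=\tphi_{h_1}^t\cdots\tphi_{h_k}^t\ \sle\ \tpsi_1\cdots\tpsi_k\qquad\text{for all }t\in\R .
\]
The right-hand side does not depend on $t$. This contradicts \eqref{eq:bounded} and Lemma \ref{lem:order}(iii).
\end{proof}

\end{document}
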